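\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Uniform bounds and large amplitude multi-tone solutions
of nonlinear nonlocal cochlear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the transmission line cochlear models with nonlinear nonlocal damping studied by Xin and Qi. Their theory requires at most quadratic growth of the nonlocal damping for global existence, bounded damping for uniform bounds, and weak nonlinearity for multi-tone solutions. We prove global well-posedness with no growth condition, and uniform bounds for nonlocal damping of any power growth. For commensurate input tones, multi-tone solutions exist at every intensity and every strength of the nonlinearity. In the cubic model their oscillation is bounded by the cube root of the input amplitude. For incommensurate tones of high pitch and a generic stiffness profile, we construct quasi-periodic solutions whose nonlinear damping is arbitrarily large. Uniqueness does not survive: a single tone can have three periodic responses, two of them with a static shift of the basilar membrane.
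\end{abstract}

\section{Introduction}
The response of the ear to loud sounds is far from linear. It is compressed, tones suppress one another, and new frequencies are heard. Partial differential equation models of the cochlea are used in signal processing to reproduce these effects \cite{XQD,LXQ}. One would therefore like to know that their solutions stay bounded, and that steady responses exist, when the nonlinear terms are large.

We address these questions for the system of Xin and Qi \cite{XQ}:
\begin{align}
&p_{xx}-Nu_{tt}=\epsilon_s(x)u_t,\qquad x\in(0,L),\label{M1}\\
&p=mu_{tt}+ru_t+s(x)u,\label{M2}\\
&r=r_a(u_t^2)+b,\qquad b=\gamma\,\cK P(|u|),\qquad
(\cK\eta)(x)=\int_0^LK(x-x')\eta(x')\,dx',\label{M3}\\
&p_x(0,t)=f(t),\qquad p(L,t)=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1).\label{M4}
\end{align}
Here $u$ is the displacement of the basilar membrane (BM), $p$ the pressure difference across it, and $f$ the input. The constants $m,N$ are positive and $\gamma\ge0$. We assume throughout that:
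\begin{itemize}
\item $0\le s\in C^1$, $0\le\epsilon_s\in H^1$, and $f$ is continuous;
\item $r_a$ is $C^1$ and nondecreasing, with $r_0=r_a(0)>0$;
\item $K\ge0$ is Lipschitz, and $P\ge0$ is $C^1$.
\end{itemize}
The sign of $\gamma K$ is also used in \cite{XQ}, through $r\ge r_0$. By the {\it cubic model} we mean the case
\[
r_a\equiv r_0,\quad P(\xi)=\xi^2,\quad \epsilon_s=0,\quad s>0,\quad \gamma>0,\quad K(0)>0 .
\]

Damping of the form (\ref{M3}) goes back to Jau and Geisler \cite{JG} and Deng \cite{Deng}. Xin and Qi proved global well-posedness when $P(\xi)\le C(1+\xi^2)$. They proved uniform bounds when $r_a$, $\xi r_a'(\xi)$ and $P$ are bounded, which excludes the cubic model. For cubic nonlinearity and small $\gamma$ they constructed multi-tone solutions by a contraction argument. We know of no later improvement of these theorems. The subsequent works \cite{LXQ,RS} concern the computation and the dimension reduction of active models.

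The general results on forced oscillations that we know do not apply here. The ultimate bounds of Haraux \cite{Har} are for damping that is a monotone function of the velocity alone. The large amplitude periodic orbits of Breunung and Haller \cite{BH} are for finite systems with constant damping. The quasi-periodic responses in \cite{GMV,WL} require large linear dissipation.

We obtain the following improvements of \cite{XQ}.
\begin{enumerate}
\item Global well-posedness holds for every $P$ (Theorem \ref{T1}).
\item There is an absorbing ball for nonlocal damping of any power growth, including the cubic model (Theorem \ref{T2}). As a consequence, the weakly nonlinear solution of \cite{XQ} attracts all solutions (Corollary \ref{C1}).
\item For commensurate tones, multi-tone solutions exist with no smallness condition on $\gamma$ or on the input (Theorem \ref{T3}).
\item For incommensurate tones and any $\gamma$, strongly nonlinear multi-tone solutions exist at high pitch, for an open dense set of profiles $s$ (Theorem \ref{T4}).
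\item Uniqueness can fail once the nonlinearity is not weak (Theorem \ref{T5}).
\end{enumerate}

Section 2 contains the estimates. They come from studying the momentum of the membrane and the fluid at each point $x$ separately. Section 3 constructs the multi-tone solutions, and section 4 proves nonuniqueness. Section 5 gives the conclusions and the cases left open.

\section{Global Well-Posedness and Uniform Bounds}
Write $v=u_t$, $\cC=(C[0,L])^2$, and $(\cdot,\cdot)$ for the $L^2$ product. As in \cite{XQ}, let
\[
\cG\eta=\int_x^Ldx'\int_0^{x'}\eta,\qquad A=m+N\cG .
\]
Since $(\cG\eta,\xi)=\int_0^L(\int_0^x\eta)(\int_0^x\xi)\,dx$, the operator $A$ is self-adjoint on $L^2$ and $A\ge m$. The identity $mA^{-1}=I-N\cG A^{-1}$ shows that $A^{-1}$ is also bounded on $C[0,L]$ and on $H^1$. The system is equivalent to
\begin{equation}\label{E}
Av_t+rv+su=h,\qquad h=f(t)(x-L)-\cG(\epsilon_sv),\qquad p=h-N\cG v_t .
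\end{equation}
The energy and the dissipation satisfy
\begin{equation}\label{En}
E=\tfrac12(Av,v)+\tfrac12(su,u),\qquad D=(rv,v),\qquad E'=-D+(h,v).
\end{equation}
At $x=L$, (\ref{M2}) is an unforced damped oscillator. So the condition $u(L)=v(L)=0$ of \cite{XQ} is preserved, and it holds automatically for periodic and quasi-periodic solutions when $s>0$.

Introduce the momentum $y=Av$ and its fluid part $q=N\cG v$. At each $x$,
\begin{equation}\label{Y}
mv=y-q,\qquad y_t=-\frac rm(y-q)-su+h .
\end{equation}
Both $q$ and $h$ are bounded pointwise in terms of $\|v\|_2$ and $|f|$. Once $|y|$ exceeds $|q|$, the damping term has a good sign, however large $r$ is. Precisely, if $|q|,|h|\le Q$, then $\zeta=(|y|-Q)_+$ satisfies, for almost every $t$,
\begin{equation}\label{Z}
\zeta_t\le-\frac rm\zeta+s|u|+Q,\qquad m|v|\le\zeta+2Q .
\end{equation}

Equation (\ref{E}) is a locally Lipschitz ordinary differential equation for $U=(u,v)$ in $\cC$. By (\ref{En}), $E'\le C(E+f^2)$, so a bound $Q$ exists on every finite time interval. Then (\ref{Z}) gives $(|u|+\zeta)_t\le C(|u|+\zeta+Q)$. Hence the solution is global in $\cC$.

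Suppose now that $U(0)\in(H^1)^2$. On a finite time interval $b$, $p$ and $s$ are uniformly Lipschitz in $x$. Comparing (\ref{M2}) at two points and using Gronwall's inequality, we get
\[
|U(x,t)-U(x',t)|\le C\big(|U(x,0)-U(x',0)|+|x-x'|\big).
\]
So $U(t)$ is bounded in $(H^1)^2$ on that interval. The vector field of (\ref{E}) is continuous on $(H^1)^2$ and bounded on bounded sets. Therefore $U$ is Lipschitz, and then $C^1$, in $t$ with values in $(H^1)^2$. We have proved:

\begin{theo}[Global Well-Posedness]\label{T1}
With no growth condition on $P$ or $r_a$, equation (\ref{E}) has a unique global solution for all data in $\cC$. For data in $(H^1)^2$,
\[
(u,u_t,p)\in C([0,\infty);(H^1)^2\times H^3).
\]
In either space, bounded sets of data give bounded sets of solutions on finite time intervals.
\end{theo}

For $H^1$ solutions, $\xi=u_x$ solves
\begin{equation}\label{Gr}
m\xi_{tt}+\big(r+2r_a'(v^2)v^2\big)\xi_t+s\xi=p_x-s'u-b_xv .
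\end{equation}
The damping coefficient here is at least $r_0$. Both this coefficient and the right side are bounded pointwise in terms of $\|U\|_\cC$ and $|f|$.

For bounds uniform in time we keep the following assumption of \cite{XQ}:
\begin{equation}\label{S}
s\ge s_0>0,\qquad \|\epsilon_s\|_2<\frac{3r_0}{2L^{3/2}},\qquad \sup|f|<\infty .
\end{equation}
Boundedness of the damping is replaced by either of two conditions.
\begin{itemize}
\item[(D1)] $r_a$ is bounded, and $P(\xi)=o(\xi^2)$ as $\xi\to\infty$.
\item[(D2)] $r_a$ is arbitrary, $\gamma>0$, $K(0)>0$, and for some $\alpha\ge2$ and $c,C>0$,
\[
P(\xi)\ge c\,\xi^\alpha-C,\qquad |P'(\xi)|\le C(1+\xi^{\alpha-1}).
\]
\end{itemize}
Condition (D1) contains the case treated in \cite{XQ}, and (D2) contains the cubic model.

\begin{theo}[Uniform Bounds]\label{T2}
Assume (\ref{S}), and (D1) or (D2). Let $X$ be $\cC$ or $(H^1)^2$. There is $R_0$ with the following property. For each $R$ there are $R_1,t_1$ such that $\|U(0)\|_X\le R$ implies
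\[
\|U(t)\|_X\le R_1\quad(t\ge0),\qquad \|U(t)\|_X\le R_0\quad(t\ge t_1).
\]
For $X=(H^1)^2$ the same holds for $\|p\|_{H^3}$. The constants depend on $f$ only through a bound on $|f|$.
\end{theo}

We need two lemmas. The first is the usual modified energy estimate, which is also the tool of \cite{XQ}. It requires an upper bound on the damping.

\begin{lem}\label{L1}
Let $\mathsf A,\mathsf S$ be bounded, self-adjoint and coercive on a Hilbert space $H$, and let $\bar r\ge r_0$. There are an equivalent Hilbert norm $|\cdot|_*$ on $H^2$ and constants $c,C>0$ such that
\[
\mathsf A\xi''+\mathsf R(t)\xi'+\mathsf S\xi=\eta,\qquad r_0\le\mathsf R(t)=\mathsf R(t)^*\le\bar r,
\]
implies $\frac d{dt}|(\xi,\xi')|_*^2\le-c|(\xi,\xi')|_*^2+C\|\eta\|^2$. The constants depend only on $r_0$, $\bar r$ and the upper and lower bounds of $\mathsf A,\mathsf S$.
\end{lem}
\pf Take $|(\xi,\xi')|_*^2=(\mathsf A\xi',\xi')+(\mathsf S\xi,\xi)+\delta(\mathsf A\xi',\xi)$. Its derivative is
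\[
-2(\mathsf R\xi',\xi')-\delta(\mathsf S\xi,\xi)+\delta(\mathsf A\xi',\xi')-\delta(\mathsf R\xi',\xi)+(\eta,2\xi'+\delta\xi).
\]
For small $\delta$, Young's inequality gives the claim. \epf

The second lemma needs no upper bound on $b$, only a bound on its relative rate of change.

\begin{lem}\label{L2}
Let $s\ge s_0>0$. Suppose that at a point $x$, for $t\ge t_0$, we have $|q|,|h|\le Q$ and $|b_t|\le\Lambda(1+b)$, where $Q,\Lambda>0$. Put $\tilde b=b+1+4m\Lambda$. There are a locally Lipschitz function $W(t)$ and a constant $W_*$ such that
\[
c(u^2+v^2)-C\le W\le C(1+u^2+v^2),
\]
and $W_t\le-1/\tilde b$ for almost every $t\ge t_0$ with $W\ge W_*$. The constants depend only on $Q$, $\Lambda$ and the coefficients of the model.
\end{lem}
\pf Let $\hat y$ be the truncation of $y$ to $[-2Q,2Q]$. Define
\[
z=y-\hat y,\qquad w=u+\frac{\hat y}{\tilde b},\qquad
\psi(w)=\min\Big\{\frac{5Q}m,\ \frac{r_0w_+}{2m}\Big\},
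\]
\[
W=\frac s2w^2+\frac{z^2}{2m}+|z|\,\psi(w\,\mathrm{sgn}\,z).
\]
The two-sided bound follows from $|w-u|\le2Q$ and $|z-mv|\le3Q$. Note also that $|\tilde b_t|\le\Lambda\tilde b$.

On the set of times where $|y|\le2Q$, we have $|v|\le3Q/m$, so $r_a(v^2)$ is bounded. Almost everywhere on this set, $W_t=sww_t$, and (\ref{Y}) gives
\[
\tilde b\,w_t=\big(1+4m\Lambda-r_a(v^2)\big)v-su+h-y\,\tilde b_t/\tilde b=-sw+O(1).
\]
The term $bv$ has cancelled. Hence $\tilde b\,W_t\le-s_0^2w^2+C|w|$, which is at most $-1$ for large $W$.

Next let $y>2Q$, so that $z>0$. Then $z+Q\le mv\le z+3Q$, and
$|w_t-v|\le2Q\Lambda/\tilde b\le Q/(2m)$. With $Q_1=Q+2Q\|s\|_\infty$ we obtain
\[
z+\frac Q2\le mw_t\le z+4Q,\qquad z_t\le-\frac{r_0}mz-sw+Q_1 .
\]
Since $0\le\psi'\le r_0/(2m)$, it follows that
\[
W_t\le sw\Big(w_t-\frac zm-\psi(w)\Big)
+\Big(\frac zm+\psi(w)\Big)\Big(Q_1-\frac{r_0}mz\Big)+\frac{r_0}{2m^2}z(z+4Q).
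\]
The first term is at most $-Qs|w|/(2m)$ if $w\le0$ or $w\ge10Q/r_0$, and it is bounded in between. The other two add up to at most $-r_0z^2/(2m^2)+C(1+z)$. Thus $W_t\le-c(|w|+z)+C$, which is at most $-1\le-1/\tilde b$ for large $W$. The case $y<-2Q$ follows by changing all signs. \epf

\noindent{\it Proof of Theorem \ref{T2}:} Call a quantity {\it eventually bounded} if, after a time depending only on $R$, it is bounded independently of $R$. By Theorem \ref{T1} it suffices to show that $\|U\|_X$ is eventually bounded. By (\ref{S}), there is $\vartheta\in(0,1]$ such that
\begin{equation}\label{th}
|(\cG(\epsilon_sv),v)|\le\tfrac23L^{3/2}\|\epsilon_s\|_2\|v\|_2^2\le(1-\vartheta)D .
\end{equation}

{\it The bound in $\cC$ under (D1).} By (\ref{En}) and (\ref{th}), $E'\le-\frac\vartheta2D+C_1$ and $|E'|\le C(D+1)$. The function $\Gamma=(Av,u)$ satisfies $|\Gamma|\le CE$ and
\[
\Gamma'=(Av,v)-(su,u)-(rv,u)+(h,u)\le-E+C(\|r\|_\infty D+1).
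\]
Under (D1), $\|r\|_\infty=o(E)$ as $E\to\infty$. Therefore
\[
\frac d{dt}\frac{\Gamma}{1+E}\le-1+o(1)(D+1).
\]
The function $E+(C_1+2)\Gamma/(1+E)$ differs from $E$ by a bounded amount, and its derivative is at most $-1$ when $E$ is large. So $E$ is eventually bounded. Then so are $\|r\|_\infty$, $\|v_t\|_2$ and $\|p\|_\infty$. Lemma \ref{L1} with $H=\R$, applied to (\ref{M2}) at each $x$, shows that $\|U\|_\cC$ is eventually bounded.

{\it The bound in $\cC$ under (D2).} Divide $[0,L]$ into finitely many intervals $I$ such that $K(x-x')\ge K(0)/2$ for $x,x'\in I$. On each of them $r\ge c(1+\int_I|u|^\alpha)$. Summing over $I$, we find that for every $u$,
\begin{equation}\label{key}
\int_0^L\frac{1+|u|^\alpha}{r}\,dx\le C .
\end{equation}
This bounds the velocity before anything is known about the displacement. Indeed, by (\ref{E}), (\ref{th}) and $\alpha\ge2$,
\[
\frac12\frac d{dt}(Av,v)\le-\frac\vartheta2D+C\int_0^L\frac{1+u^2}r\,dx\le-c(Av,v)+C .
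\]
So $|q|$ and $|h|$ are eventually bounded by some $Q$. From that time on, multiply (\ref{Z}) by $\zeta^{\alpha-1}$. Young's inequality, the bound $r^{1-\alpha}\le r_0^{2-\alpha}/r$, and (\ref{key}) give
\[
\frac1\alpha\frac d{dt}\int\zeta^\alpha
\le-\frac1{2m}\int r\zeta^\alpha+C\int\frac{1+|u|^\alpha}{r^{\alpha-1}}
\le-\frac{r_0}{2m}\int\zeta^\alpha+C .
\]
Hence $\|v\|_\alpha$ is eventually bounded. After some time $t_0(R)$ we then have
\[
|b_t|\le\gamma\,\cK\big(|P'(|u|)|\,|v|\big)\le C\,\cK\big(1+|u|^\alpha+|v|^\alpha\big)\le\Lambda(1+b),
\]
with $\Lambda$ independent of $R$.

Now Lemma \ref{L2} applies at every $x$. It gives $W(t)\le\max\{W(t_0),W_*\}$. So $\|u\|_\infty$, and with it $\tilde b$, is bounded for all time by a constant $C(R)$. Thus $W$ decreases at a rate of at least $1/C(R)$ until it reaches $W_*$, and it does not exceed $W_*$ afterwards. Since $W_*$ is independent of $R$, $\|U\|_\cC$ is eventually bounded.

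{\it The bound in $H^1$.} In both cases apply Lemma \ref{L1}, with $H=L^2$, to (\ref{Gr}). The bound on $p$ then follows from (\ref{E}). \epf

\begin{cor}\label{C1}
For the cubic model there is $\delta_0>0$, independent of $\gamma$ and $f$, such that if $\gamma\sup f^2\le\delta_0$, then any two solutions approach each other exponentially in $(L^2)^2$. In particular, for small $\gamma$ the multi-tone solution of \cite{XQ} attracts every solution.
\end{cor}
\pf Replacing $(u,f)$ by $\sqrt\gamma\,(u,f)$, we may take $\gamma=1$ and $F=\sup|f|\le1$. By Theorem \ref{T2}, eventually $r\le\bar r$, with $\bar r$ independent of $F$ and of the data. Lemma \ref{L1} then gives $\|U\|_2\le CF$ for large $t$. The difference $\xi=u-\tilde u$ of two solutions satisfies
\[
A\xi_{tt}+r\xi_t+s\xi=-\tilde u_t\,\cK\big((u+\tilde u)\xi\big).
\]
For large $t$ the right side has $L^2$ norm at most $CF^2\|\xi\|_2$. For small $F$, Lemma \ref{L1} gives exponential decay. \epf

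\section{Multitone Solutions of Large Amplitude}
For $\rho\ge1$, let $\mathcal B_\rho$ be the space of real functions
\[
V(x,\theta)=\sum_{k\in\mathbb Z^d}V_k(x)e^{ik\cdot\theta},\qquad
\|V\|_\rho=\sum_k\rho^{|k|}\|V_k\|_{H^1}<\infty ,
\]
where $|k|=\sum|k_j|$. Multiplication, $\cK$ and $A^{-1}$ are bounded operations on $\mathcal B_\rho$. Following \cite{XQ}, a {\it multi-tone solution} for the input frequencies $\omega\in\R^d$ is a solution $u=V(x,\omega t)$ with $V\in\mathcal B_\rho$.

\subsection{Commensurate Tones}
Tones with rational frequency ratios add up to a periodic input. The pair 3.5 kHz and 4 kHz used in \cite{XQ} is an example.

\begin{theo}[Existence at All Intensities]\label{T3}
Assume (\ref{S}), and (D1) or (D2). For every continuous $T$-periodic input $f$ there is a $T$-periodic solution $u\in C^2(\R;H^1)$. If $f$ is a finite sum of commensurate tones, this is a multi-tone solution with $\rho=1$, and with some $\rho>1$ in the cubic model. The sizes of $\gamma$ and $f$ are arbitrary.
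\end{theo}

Deducing a periodic orbit from dissipativity is an idea of Levinson \cite{Lev}. We use it in the form of Horn's theorem \cite{Horn}:

\smallskip
\noindent{\it Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ open in $S_2$. Let $\Pi$ map $S_2$ continuously into the space. If $\Pi^jS_1\subset S_2$ for all $j\ge1$, and $\Pi^jS_1\subset S_0$ for all large $j$, then $\Pi$ has a fixed point in $S_0$.}
\smallskip

\noindent{\it Proof of Theorem \ref{T3}:} The period map $\Pi:U(0)\mapsto U(T)$ is continuous on $\cC$. It does not smooth, so compactness must come from the choice of sets. Take $R_0$ from Theorem \ref{T2} with $X=\cC$, and let $R_1$ correspond to $R=R_0+1$.

For all $H^1$ solutions with $\|U(0)\|_\cC\le R_0+1$, the coefficient and the right side of (\ref{Gr}) have common bounds for $t\ge0$. Lemma \ref{L1} then gives a norm $|\cdot|_*$ on $(L^2)^2$ and a number $M$ such that these solutions preserve the inequality $|U_x|_*\le M$. Put
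\begin{gather*}
S_2=\{U\in(H^1)^2:\ \|U\|_\cC\le R_1,\ |U_x|_*\le M\},\\
S_1=S_2\cap\{\|U\|_\cC<R_0+1\},\qquad S_0=S_2\cap\{\|U\|_\cC\le R_0\}.
\end{gather*}
The sets $S_0,S_2$ are closed, bounded and convex in $(H^1)^2$, so they are compact in $\cC$. The inclusions required by Horn's theorem follow from Theorem \ref{T2} and the choice of $M$. A fixed point of $\Pi$ gives the periodic solution.

Since $u\in C^2(\R;H^1)$, its Fourier coefficients are summable in $H^1$. In the cubic model with a tonal input, (\ref{E}) is an analytic differential equation in $(H^1)^2$. Then $u$ extends analytically to a strip about the real $t$ axis, and the coefficients decay exponentially.

Finally, write $\omega_j=n_j\omega_0$ with $\gcd(n_1,\dots,n_d)=1$, and take $T=2\pi/\omega_0$. Choose $k_*\in\mathbb Z^d$ with $k_*\cdot\omega=\omega_0$. Assigning the $n$-th harmonic to the index $nk_*$ puts $u$ in the required form. \epf

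At high intensity these responses are far from linear waves.

\begin{prop}[Compression]\label{P1}
In the cubic model let $f=af_1$, where $a>0$ and $f_1$ is a nonconstant $T$-periodic $C^1$ function. Every $T$-periodic solution satisfies
\[
\max_{t,t'}\|u(t)-u(t')\|_2\le C(a/\gamma)^{1/3},\qquad \max_{x,t}r\ge c\,(\gamma a^2)^{1/3},
\]
with $c,C>0$ independent of $a$ and $\gamma$.
\end{prop}
The exponent $1/3$ is familiar from Hopf oscillator models of hearing \cite{Eg}. Compare also the estimate for antiperiodic solutions in \cite{Har}.

\smallskip
\pf Let $\Omega=\max\|u(t)-u(t')\|_2$ and $\bar D=\int_0^TD\,dt$. By (\ref{En}) and integration by parts,
\[
\bar D=-\int_0^Tf'(t)\,\big(x-L,\,u(t)-u(0)\big)\,dt\le Ca\Omega .
\]
In a Hilbert space, $(\|\xi\|\xi-\|\eta\|\eta,\xi-\eta)\ge\frac12(\|\xi\|+\|\eta\|)\|\xi-\eta\|^2$, and hence
$\|\xi-\eta\|^2\le2\big\|\,\|\xi\|\xi-\|\eta\|\eta\,\big\|$.
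Apply this in $L^2(I)$, with the intervals $I$ used for (\ref{key}). Since $\int_Irv^2\ge\frac12\gamma K(0)\|u\|_I^2\|v\|_I^2$,
\[
\|u(t)-u(t')\|_I^2\le4\int_0^T\|u\|_I\|v\|_I\,dt\le C(\bar D/\gamma)^{1/2}.
\]
Thus $\gamma\Omega^4\le C\bar D\le Ca\Omega$. This gives the first bound, and also $\bar D\le Ca^{4/3}\gamma^{-1/3}$.

Next take the Fourier coefficient of (\ref{E}) at a nonzero frequency present in $f_1$. This gives $a\le C\int_0^T\|rv\|_2\,dt\le C(\bar D\max r)^{1/2}$, and the second bound follows. \epf

\subsection{Incommensurate Tones}
In the rest of the paper we work with the cubic model. Fix $g(\theta)=\sum_{j=1}^da_je^{i\theta_j}+c.c.$, and consider the input
\begin{equation}\label{in}
f(t)=\frac{d^2}{dt^2}\,g(\lambda\omega t).
\end{equation}
The parameter $\lambda$ sets the pitch. The level grows like $\lambda^2$, which keeps the displacement of order one. With $\kappa=\sqrt{N/m}$, let
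\[
\phi=A^{-1}(x-L)=\frac{\sinh\kappa(x-L)}{m\kappa\cosh\kappa L}.
\]

\begin{theo}[Strongly Nonlinear Quasi-Periodic Solutions]\label{T4}
Fix $m,N,L,r_0,K$, and arbitrary $\gamma>0$ and $g$. There is an open dense subset $\mathcal S$ of $\{s\in C^1[0,L]:s>0\}$ with the following property. Let $s\in\mathcal S$, let $\rho\ge1$, and let $\omega$ have rationally independent components. Then for all large $\lambda$ the input (\ref{in}) has a multi-tone solution $u=V(x,\lambda\omega t)$, with
\[
\|V-g\phi\|_\rho\le C/\lambda .
\]
\end{theo}
The nonlinear damping of this solution is $\gamma g^2\cK\phi^2+O(1/\lambda)$, which may exceed $r_0$ by any factor. No Diophantine condition is imposed on $\omega$.

The proof is by averaging \cite{BM}, after a change of variables of Li\'enard type. Put $u=z+g\phi$ and $R(z,\sigma)=r_0+\gamma\cK[(z+\sigma\phi)^2]$. Then (\ref{E}) reads
\[
Az_{tt}+R(z,g)\Big(z_t+\phi\frac{dg}{dt}\Big)+s(z+g\phi)=0 .
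\]
To remove the large term $dg/dt$, define
\[
\Psi(z,g)=\phi\int_0^gR(z,\sigma)\,d\sigma,\qquad M=R-D_z\Psi,\qquad Y=Az_t+\Psi .
\]
Then $X=(z,Y)$ solves $X_t=\cX(X,\lambda\omega t)$, where
\begin{equation}\label{X}
\cX(X,\theta)=\Big(A^{-1}(Y-\Psi),\ -MA^{-1}(Y-\Psi)-s(z+g\phi)\Big).
\end{equation}
This field is independent of $\lambda$. It is polynomial in $X\in(H^1)^2$, of degree at most five in $g$, and odd under $(X,g)\mapsto(-X,-g)$. Let $\langle\cdot\rangle$ denote the mean over $\theta$. Since $g$ changes sign when all $\theta_j$ are shifted by $\pi$, the averaged field $\cX_0=\langle\cX\rangle$ is odd, and $\cX_0(0)=0$.

We compute $\cL=D\cX_0(0)$. Let $\Phi=\cK\phi^2$, $\cT\eta=\phi\cK(\phi\eta)$ and $g_n=\langle g^n\rangle$. Up to terms quadratic in $z$,
\begin{align*}
\Psi&=\phi\big(r_0g+\tfrac13\gamma g^3\Phi\big)+\gamma g^2\cT z,\\
M\eta&=r_0\eta+\gamma g^2(\Phi-\cT)\eta+2\gamma g\big[\eta\,\cK(\phi z)-\phi\,\cK(\eta z)\big].
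\end{align*}
Hence the system $X_t=\cL X$ is
\[
z_t=A^{-1}(Y-\gamma g_2\cT z),\qquad
Y_t=-\big(r_0+\gamma g_2(\Phi-\cT)\big)z_t-(s-\cF)z .
\]
Here, with $\chi=A^{-1}[\phi(r_0g_2+\frac13\gamma g_4\Phi)]$,
\begin{equation}\label{F}
\cF z=\gamma^2(g_4-g_2^2)(\Phi-\cT)A^{-1}\cT z+2\gamma\big[\chi\,\cK(\phi z)-\phi\,\cK(\chi z)\big].
\end{equation}
Eliminating $Y$, we arrive at
\begin{equation}\label{slow}
Az_{tt}+Bz_t+(s-\cF)z=0,\qquad B=r_0+\gamma g_2\Phi\ge r_0 .
\end{equation}
The operator $\cF$ has a continuous kernel, maps $L^2$ into $H^1$, and does not depend on $s$.

We need $\cL$ to have no spectrum on the imaginary axis. An energy estimate does not give this, because $\cF$ is neither small nor symmetric. Instead we use the fact that a rapidly oscillating real change of $s$ acts like a complex change of $s$.

\begin{lem}\label{L3}
The set $\mathcal S$ of positive $s\in C^1$ for which $\cL$ has no spectrum on $i\R$ is open and dense among the positive $C^1$ functions.
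\end{lem}
\pf By (\ref{slow}), $\mu-\cL$ is invertible exactly when $Z+\mathcal J(\mu)$ is, where
\[
Z=m\mu^2+B(x)\mu+s(x),\qquad \mathcal J(\mu)=N\mu^2\cG-\cF .
\]
Let $J$ be the kernel of $\mathcal J$. If $Z$ has no zero in $[0,L]$, invertibility is equivalent to the nonvanishing of the Fredholm determinant
\begin{equation}\label{det}
\Delta(\mu,s)=1+\sum_{n\ge1}\frac1{n!}\int_{[0,L]^n}\det\big[J(x_i,x_j;\mu)\big]\prod_{i=1}^n\frac{dx_i}{Z(x_i)} .
\end{equation}
By Hadamard's inequality, $\Delta$ is holomorphic in $\mu$ and in complex $s\in C[0,L]$, as long as $Z$ has no zero. That condition holds for $s>0$ and $\mu\in i\R$.

For large real $\nu$, $Z+\mathcal J(i\nu)=-\nu^2(A+O(1/|\nu|))$ is invertible, locally uniformly in $s$. So $\Delta(\cdot,s)$ has a finite number $n(s)$ of imaginary zeros, counted with multiplicity. By Rouch\'e's theorem $n$ is upper semicontinuous. Hence $\mathcal S=\{n=0\}$ is open.

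Suppose that $n\ge1$ on some nonempty open subset of $C^1$. Restrict to the open subset where $n$ is minimal. There, imaginary zeros cannot leave the axis under small changes of $s$. Choose $s_*$ in this subset with the largest number of distinct imaginary zeros. Near $s_*$, these zeros cannot split either.

Let $\mu_*$ be one of them, of multiplicity $l$, and fix a small disc about it. For complex $s$ in a small ball $\mathcal V\subset C[0,L]$ about $s_*$, the function $\Delta(\cdot,s)$ has $l$ zeros in the disc and none on its boundary. Their mean $\mu(s)$ is holomorphic on $\mathcal V$. For real $s$ close to $s_*$ in $C^1$,
\[
\mathrm{Re}\,\mu(s)=0,\qquad (\partial_\mu^i\Delta)(\mu(s),s)=0\quad(0\le i<l).
\]
By analytic continuation and the density of $C^1$ in $C[0,L]$, the first identity holds for all real $s\in\mathcal V$, and the others hold for all $s\in\mathcal V$. In particular, $\mu(s)$ is the only zero in the disc for every $s\in\mathcal V$.

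Fix a real $s\in\mathcal V$, a real continuous $\eta$, and a small $t>0$. Put $s_j=s+t\eta\cos jx$. Along a subsequence, $\mu(s_j)$ converges to some $\mu_t\in i\R$. With $Z$ evaluated at $(\mu_t,s)$,
\[
\frac1{Z+t\eta\cos jx}\ \overset{*}{\rightharpoonup}\
\frac1{2\pi}\int_0^{2\pi}\frac{d\tau}{Z+t\eta\cos\tau}=\frac1{Z+\sigma_t},
\qquad \sigma_t=-\frac{t^2\eta^2}{2Z}+O(t^4).
\]
We may pass to the limit term by term in (\ref{det}), and we get $\Delta(\mu_t,s+\sigma_t)=0$. Hence
\[
\mu_t=\mu(s+\sigma_t)=\mu(s)-\tfrac12t^2\,D\mu(s)[\eta^2/Z]+O(t^4),
\]
where $Z$ may now be evaluated at $(\mu(s),s)$. So $D\mu(s)[\eta^2/Z]$ is imaginary. But $D\mu(s)$ also takes imaginary values on real functions. Therefore
\[
D\mu(s)\big[\eta^2\,\mathrm{Im}(1/Z)\big]=0 .
\]
If $\mu(s)=i\nu\ne0$, then $\mathrm{Im}(1/Z)=-\nu B/|Z|^2$ vanishes nowhere. Squares span $C[0,L]$, so $D\mu(s)=0$.

Thus $\mu(s)^2$ has zero derivative at every real $s\in\mathcal V$, and $\mu(s)\equiv\mu_*$ there. In particular $\Delta(\mu_*,s_*+\tau)=0$ for small constants $\tau$, and by analyticity for all $\tau>0$. But by (\ref{det}) this quantity tends to $1$ as $\tau\to\infty$. This contradiction proves density. \epf

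\noindent{\it Proof of Theorem \ref{T4}:} Let $s\in\mathcal S$ and $\ve=1/\lambda$. Write $\cX=\sum_{|k|\le5}\cX_k(X)e^{ik\cdot\theta}$, and set
\[
\cY(X,\theta)=\sum_{0<|k|\le5}\frac{\cX_k(X)}{ik\cdot\omega}\,e^{ik\cdot\theta}.
\]
We seek $X=\Xi+\ve\cY(\Xi,\theta)$ with $\theta=\lambda\omega t$ and $\Xi\in\mathcal B_\rho^2$. The equation becomes
\[
(\lambda\omega\cdot\partial_\theta-\cL)\Xi=\mathcal N(\Xi),
\]
\[
\mathcal N(\Xi)=(I+\ve D\cY)^{-1}\big[\cX_0(\Xi)+\cX(\Xi+\ve\cY,\theta)-\cX(\Xi,\theta)\big]-\cL\Xi .
\]
The maps $\cX$ and $\cY$ are bounded polynomials on $\mathcal B_\rho^2$. So $\mathcal N(0)=O(\ve)$, and $\mathcal N$ has Lipschitz constant $O(\delta+\ve)$ on the ball of small radius $\delta$.

The operator on the left is inverted mode by mode. Its inverse has norm at most $\sup_{\nu\in\R}\|(i\nu-\cL)^{-1}\|$. This is independent of $\lambda$, and it is finite because $\cL$ is bounded and $s\in\mathcal S$. For small $\delta$ and $\ve$, the contraction principle gives a solution with $\|\Xi\|_\rho=O(\ve)$. Then $V=z+g\phi$ has the stated properties. \epf

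\section{Loss of Uniqueness}
Fast vibration is known to change the effective stiffness of mechanical systems \cite{Bl,FT}. In (\ref{slow}) the change is $-\cF$. It is due entirely to nonlocality, since (\ref{F}) vanishes when $\cK$ is the identity. We show that it can overcome the stiffness near the soft end $x=L$.

Assume that $K$ is even, $K\le K(0)$, and
\begin{equation}\label{K}
\int_0^LK(\xi)\sinh^2(\kappa\xi)\Big[1-\frac{K(\xi)}{K(0)}-\frac{\kappa^2\xi^2}2\Big]d\xi>0 .
\end{equation}
For the exponential kernel $K=e^{-|x|/\delta}/(2\delta)$ of \cite{JG,Deng,XQD}, this integral equals $(\frac78+o(1))\kappa^2\delta^2$ as $\delta\to0$. So (\ref{K}) holds for all sufficiently narrow kernels of this form.

\begin{theo}[Three Responses to One Tone]\label{T5}
Consider the cubic model with such a kernel, and with $s=s_0e^{\beta(L-x)}$, where $s_0>0$ is fixed and $\beta$ is sufficiently large. There are $\gamma_*,c,\lambda_0>0$ with the following property. For each $\lambda\ge\lambda_0$ there is $\gamma\in(\gamma_*/2,2\gamma_*)$ for which the input $f=-\lambda^2\cos\lambda t$ has at least three solutions of period $2\pi/\lambda$. Their time means are $0$, $\bar z$ and $-\bar z$, with $\|\bar z\|_{H^1}\ge c$.
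\end{theo}
As in the proof of Theorem \ref{T3}, all three are multi-tone solutions with some $\rho>1$. Since only $\sqrt\gamma f$ matters, one may equally fix $\gamma$ and adjust the level of the tone.

\smallskip
\pf Here $g=\cos\theta$, so $g_4-g_2^2=1/8$.

{\it Step 1: the kernel of $\cF$ at $x=L$.} The function $\phi$ vanishes only at $L$, where it has a simple zero. So the operator
\[
\eta\mapsto\phi^{-1}A^{-1}(\phi\eta)=m^{-1}\big(\eta-N\phi^{-1}\cG A^{-1}(\phi\eta)\big)
\]
is bounded on $C[0,L]$. Therefore $\hat\chi=\chi/\phi$ and $\varrho(\cdot,x')=\phi^{-1}A^{-1}[\phi K(\cdot-x')]$ are continuous. By (\ref{F}), the kernel of $\cF$ is $\phi(x)\phi(x')$ times
\[
\frac{\gamma^2}8\int_0^LK(x-\xi)\phi^2(\xi)\big[\varrho(x,x')-\varrho(\xi,x')\big]d\xi
+2\gamma K(x-x')\big[\hat\chi(x)-\hat\chi(x')\big].
\]
This expression has the form $\gamma^2F_2+\gamma F_1$, where $F_1,F_2$ are continuous on $[0,L]^2$ and independent of $\gamma$ and $s$. The term containing $\hat\chi$ vanishes on the diagonal. We claim that $F_2(L,L)>0$.

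Write $\varrho=\varrho(\cdot,L)$, $K_L=K(\cdot-L)$ and $j=m\phi^{-1}\cG(\phi\varrho)$. By the definition of $\varrho$, we have $m\varrho=K_L-\kappa^2j$. Since $(\phi j)''=-m\phi\varrho$ and $\phi''=\kappa^2\phi$,
\[
(\phi^2j')'=\phi(\phi j)''-\phi''\,\phi j=-\phi^2K_L .
\]
Moreover $\phi^2j'=\phi(\phi j)'-\phi'\,\phi j$ vanishes at $L$, and $\phi^2$ is decreasing. Hence
\[
j'(\xi)=\phi^{-2}(\xi)\int_\xi^L\phi^2K_L\le K(0)(L-\xi).
\]
It follows that
\[
m\big[\varrho(L)-\varrho(L-\xi)\big]\ge K(0)-K(\xi)-\tfrac12\kappa^2K(0)\xi^2 .
\]
Multiply by $K(\xi)\phi^2(L-\xi)$ and integrate. Condition (\ref{K}) gives $F_2(L,L)>0$.

{\it Step 2: an eigenvalue crosses $1$.} Let $m_\beta=\int_0^L\phi^2/s$ and $d\nu_\beta=\phi^2dx/(m_\beta s)$. As $\beta\to\infty$, we have $m_\beta\to0$, and the probability measures $\nu_\beta$ converge weakly to the point mass at $L$. The substitution $z=\phi\eta/s$ shows that $s^{-1}\cF$ on $L^2$ is similar to the operator
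\[
\eta\mapsto m_\beta\int(\gamma^2F_2+\gamma F_1)(x,x')\,\eta(x')\,d\nu_\beta(x')
\]
on $L^2(\nu_\beta)$.

Let $\gamma$ range over the interval where $\tilde\gamma=\gamma^2m_\beta F_2(L,L)$ lies in $[1/2,2]$. On this interval $\gamma m_\beta\to0$ uniformly. So the operator differs from $\tilde\gamma$ times the orthogonal projection onto constants by $o(1)$ in Hilbert--Schmidt norm, uniformly in $\gamma$. For large $\beta$ it therefore has exactly one eigenvalue of modulus above $1/4$. This eigenvalue $\ell(\gamma)=\tilde\gamma+o(1)$ is algebraically simple, real, and analytic in $\gamma$.

Fix such a $\beta$. Then $1-\ell(\gamma)$ changes sign at an isolated zero $\gamma_*$. Since $\cF$ maps $L^2$ into $H^1$, the operator $s^{-1}\cF$ is compact on $H^1$, and $\ell(\gamma)$ is a simple eigenvalue there too.

{\it Step 3: Lyapunov--Schmidt reduction.} With $\theta=\lambda t$ and $\ve=1/\lambda$, the equation is $X_\theta=\ve\cX(X,\theta)$. Write a continuous $2\pi$-periodic function with values in $(H^1)^2$ as $X=\bar X+\tilde X$, where $\bar X=(\bar z,\bar Y)$ is its mean. For $\ve\ne0$, it is a solution exactly when
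\[
\tilde X=\ve\,\partial_\theta^{-1}\big(\cX(X,\theta)-\langle\cX(X,\theta)\rangle\big),\qquad
\langle\cX(X,\theta)\rangle=0 .
\]
Here $\partial_\theta^{-1}$ denotes the primitive with zero mean.

We apply the implicit function theorem near $(X,\gamma,\ve)=(0,\gamma_*,0)$. The first equation determines $\tilde X$, which is zero when $\ve=0$. The first component of the second equation then determines $\bar Y$, because its derivative in $\bar Y$ at $\ve=0$ is $A^{-1}$. The remaining component, divided by $-s$, is a smooth equation $\mathcal H(\bar z,\gamma,\ve)=0$. By the formula for $\cL$,
\[
D_{\bar z}\mathcal H(0,\gamma,0)=I-s^{-1}\cF .
\]
The symmetry $X(\theta)\mapsto-X(\theta+\pi)$ and local uniqueness show that $\mathcal H$ is odd in $\bar z$.

Write $\bar z=\zeta e_\gamma+z'$, where $e_\gamma$ is a smoothly chosen unit eigenvector for $\ell(\gamma)$, and $z'$ lies in the complementary spectral subspace. The complementary part of the equation determines $z'$ as an odd function of $\zeta$. What remains is a scalar equation that is odd in $\zeta$, so it has the form
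\[
\zeta\,H(\zeta,\gamma,\ve)=0,\qquad H(0,\gamma,0)=1-\ell(\gamma),
\]
with $H$ continuous and even in $\zeta$.

Fix $\gamma_-<\gamma_*<\gamma_+$ close to $\gamma_*$, and then fix a small $\zeta_0>0$. For all small $\ve$, the values $H(\zeta_0,\gamma_\pm,\ve)$ have opposite signs. So $H(\zeta_0,\gamma,\ve)=0$ for some $\gamma\in(\gamma_-,\gamma_+)$. For this $\gamma$, the values $\zeta=0,\pm\zeta_0$ give three periodic solutions. The time mean of $u=z+\phi\cos\theta$ is $\bar z$. For $\zeta=\pm\zeta_0$ its norm is bounded below independently of $\ve$, because the spectral projections are uniformly bounded. \epf

\section{Conclusions}
The pointwise momentum equation (\ref{Y}) removes the growth condition from the well-posedness theory of these models. It also yields an absorbing ball for unbounded damping, including the cubic law. Every periodic input then has a periodic response, whatever its intensity. In the cubic model the response attracts all solutions at low intensity, and its oscillation obeys a cube root bound at high intensity. Beyond the weakly nonlinear regime, the nonlocal damping can break the symmetry of the response to a pure tone, although it is everywhere positive.

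Some cases remain open. For incommensurate tones and large $\gamma$ we have proved existence only at high pitch and for generic stiffness. Theorem \ref{T2} does not cover an unbounded $r_a$ combined with a subquadratic $P$, and it keeps the restriction on $\epsilon_s$ from \cite{XQ}. Finally, Theorem \ref{T5} is an asymptotic result, and we do not claim that its parameters are physiological.

\end{document}
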